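\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\fg{{\mathfrak g}}\newcommand\fh{{\mathfrak h}}
\newcommand\fn{{\mathfrak n}}\newcommand\fu{{\mathfrak u}}
\newcommand\fa{{\mathfrak a}}
\newcommand\ZZ{{\mathbb Z}}\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}\newcommand\CC{{\mathbb C}}
\newcommand\cX{{\mathring X}}
\newcommand\cU{{\mathcal U}}
\newcommand\inv{^{-1}}
\newcommand\Ho{\operatorname{H}}
\newcommand\Wt{\operatorname{Wt}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\title[The tensor cone via a maximum principle]
{The tensor cone of affine Kac-Moody Lie algebras via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ressayre showed that, in positive level, the tensor cone of an untwisted
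affine Kac-Moody Lie algebra is cut out by the inequalities conjectured
by Brown and Kumar. We give a short proof of this theorem. A generic
triple of flags defines a function on the vertices of the affine
building, and after a perturbation this function reaches its maximum at
a single vertex. Uniqueness forces the associated structure constant of
the deformed product to be one. Maximality gives an invariant of a finite
dimensional Levi subgroup, from which a highest weight vector is obtained
by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

Consider a generalized Cartan matrix of affine type, indexed by
$\{0,\dots,l\}$, and its Kac-Moody Lie algebra
$\fg=\fn^-\oplus\fh\oplus\fn$. We write $\alpha_i$ and $\alpha_i^\vee$
for the simple roots and coroots, $W$ for the Weyl group, $c$ for the
canonical central element and $\delta=\sum a_i\alpha_i$ for the smallest
positive imaginary root. As usual, $\fh$ comes with a lattice $\fh_\ZZ$
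on which the roots are integral and of which the coroot lattice is a
direct summand. The dominant integral and rational weights form the sets
$P_+$ and $P_{+,\QQ}$, and $L(\lambda)$ is the simple module of highest
weight $\lambda\in P_+$. Our subject is the \emph{tensor cone}
$$
\Gamma(\fg)=\{(\lambda_1,\lambda_2,\mu)\in P_{+,\QQ}^3\ :\
\exists N\geq1\quad L(N\mu)\subset L(N\lambda_1)\otimes L(N\lambda_2)\}.
$$

Choose $\varpi_i^\vee\in\fh_\QQ$ and $\rho\in P_+$ with
$\langle\alpha_j,\varpi_i^\vee\rangle=\delta_i^j$ and
$\langle\rho,\alpha_j^\vee\rangle=1$ for all $i,j$. In the Kac-Moody
group $G$, let $P_i$ be the maximal standard parabolic subgroup obtained
by omitting $\alpha_i$, and let $W^{P_i}$ consist of the shortest
elements of the cosets in $W/W_{P_i}$. The Schubert varieties
$X_w\subset G/P_i$, $w\in W^{P_i}$, give a basis of the homology. The
dual classes $\epsilon_w\in\Ho^*(G/P_i,\ZZ)$ multiply according to
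$$
\epsilon_{u_1}\cdot\epsilon_{u_2}=\sum_v n_{u_1u_2}^v\,\epsilon_v.
$$
The \emph{deformed product} $\epsilon_{u_1}\odot_0\epsilon_{u_2}$ of
\cite[\S6]{BK} and \cite[\S7]{BrownKumar} retains only the terms for which
\begin{equation}\label{eq:deformed}
\langle v\inv\rho-\rho,\varpi_i^\vee\rangle=
\langle u_1\inv\rho-\rho,\varpi_i^\vee\rangle+
\langle u_2\inv\rho-\rho,\varpi_i^\vee\rangle.
\end{equation}

\begin{theo}[Ressayre {\cite[Theorem~1]{Res}}]\label{th:main}
Suppose that $\fg$ is untwisted. A triple
$(\lambda_1,\lambda_2,\mu)\in P_{+,\QQ}^3$ with $\lambda_1(c)>0$ and
$\lambda_2(c)>0$ lies in $\Gamma(\fg)$ exactly when
\begin{equation}\label{eq:level}
\mu(c)=\lambda_1(c)+\lambda_2(c)
\end{equation}
and the inequality
\begin{equation}\label{eq:ineq}
\langle\mu,v\varpi_i^\vee\rangle\leq
\langle\lambda_1,u_1\varpi_i^\vee\rangle+
\langle\lambda_2,u_2\varpi_i^\vee\rangle
\end{equation}
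holds whenever $0\leq i\leq l$, $u_1,u_2,v\in W^{P_i}$, and the
coefficient of $\epsilon_v$ in $\epsilon_{u_1}\odot_0\epsilon_{u_2}$
is~$1$.
\end{theo}

This is the affine counterpart of a theorem of Belkale and Kumar
\cite[Theorem~22]{BK}. Brown and Kumar \cite{BrownKumar} conjectured it
and proved the inequalities to be necessary; Kumar and Ressayre
\cite{KumarRes} proved them to be irredundant.

For sufficiency, \cite{Res} shows that the inequalities define a locally
polyhedral cone, and then moves from each facet to the adjacent ones,
applying the Belkale-Kumar theorem to a Levi subgroup on each. That
argument calls on a multiplicative formula for structure constants, the
$K$-theory of the thick flag variety, the normality of Richardson
varieties, an affine Jacobson-Morozov theorem and variation of GIT
quotients. None of these results is needed below. Beyond the foundations
of Kac-Moody theory, we use the transversality theorem of Kleiman and the
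criterion of Hilbert and Mumford, both in finite dimension, and the coset
construction of the Virasoro algebra.

We fix one triple of weights and one generic triple of flags. Each point
of $\bigsqcup_iG/P_i$, that is, each vertex of the building of $G$, has a
position $(u_1,u_2,v)$ with respect to these flags. The difference between
the two sides of \eqref{eq:ineq}, suitably normalized, is thus a function
$f$ on the vertices. There are three steps.

\medskip\noindent{\sc Step 1.} If $f\leq0$, and $f$ vanishes at a vertex
with $n_{u_1u_2}^v=1$, then the triple of weights is in $\Gamma(\fg)$
(Proposition~\ref{prop:boundary}).

The inequalities $f\leq0$ at the neighbouring vertices are the
Hilbert-Mumford conditions for a Levi subgroup. The resulting invariant
defines a rational function on a unipotent group, and a single estimate
shows that this function is a highest weight vector.

\medskip\noindent{\sc Step 2.} If $\mu(c)>\lambda_1(c)+\lambda_2(c)$,
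then $f$ has a maximum, at a vertex whose position is one of those listed
in the theorem (Proposition~\ref{prop:max}).

Here we violate \eqref{eq:level} on purpose. The excess of level makes
$f$ bounded above and, with our normalization, rules out ties between
neighbours. A maximum principle then shows that the maximizing vertex is
unique, and this yields both $n_{u_1u_2}^v=1$ and \eqref{eq:deformed}.

\medskip\noindent{\sc Step 3.} Passage to the limit
(Section~\ref{sec:end}).

Step~2, applied to $(N\lambda_1,N\lambda_2,N\mu+\rho)$ for all $N$, shows
that $\max f=-\eta\leq0$ when \eqref{eq:level} and \eqref{eq:ineq} hold.
Step~1 gives $(\lambda_1,\lambda_2,\mu+\eta\delta)\in\Gamma(\fg)$, and
the Virasoro algebra removes the term $\eta\delta$.

\medskip
Several ideas are borrowed. In finite dimension, finding an optimal
destabilizing direction by convexity on a building goes back to Kempf
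\cite{Kempf} and Rousseau \cite{Rousseau}; see also \cite{KLM}. The
semistability of the associated limit is due to Ramanan and Ramanathan
\cite{RR}. Belkale \cite{Belkale} and Belkale-Kumar \cite{BK} used the
uniqueness of this direction to obtain structure constants equal to one.
From \cite{Res} we take the statement of Lemma~\ref{lem:count}, the plan
of reaching the boundary along $\delta$ and coming back with the Virasoro
algebra, and the link between \eqref{eq:deformed} and the triviality of a
unipotent stabilizer. Step~1 is a weak substitute for the reduction rule
\cite[Theorem~2]{Res}, whose finite dimensional model is \cite{Roth}. No
result of \cite{Res} is assumed. Its equality of multiplicities and its
saturation factors are separate theorems, which we do not treat.

\section{Kac-Moody groups}

\subsection{The group and its modules}

Until Section~\ref{sec:end}, the affine algebra $\fg$ may be twisted. We
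take for $G$ the group completed along the positive roots
\cite[Chapter~VI]{Kumar}; it has the same flag varieties as the minimal
group. Let $T$ be the maximal torus, $B=TU$ the standard Borel subgroup,
and $B^-$ the subgroup generated by $T$ and the negative real root
subgroups. Elements of $W$ are tacitly lifted to $G$. Except where
indicated, the facts recalled in this section are in
\cite[Chapters~VI and~VII]{Kumar}.

The group $U$ is the projective limit of the unipotent algebraic groups
obtained by killing the roots of large height. We call these its
\emph{algebraic quotients}. Open subsets of $U$ or $U^2$, and regular
maps on them, are always understood to be pulled back from an algebraic
quotient. Thus $\CC[U]$ is a polynomial ring in countably many variables.
Differentiation at the identity identifies it with the graded dual of the
enveloping algebra $\cU(\fn)$.

We have $P_i=L_i\ltimes P_i^u$, where $P_i^u\subset U$ and $L_i\supset T$
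is a finite dimensional connected reductive group with simple roots
$\alpha_k$, $k\neq i$.

For $\lambda\in P_+$, the group $G$ acts on $L(\lambda)$ and on its full
dual $L(\lambda)^*$. Every vector of $L(\lambda)$ lies in a finite
dimensional $P_i$-stable subspace, on which $U$ acts through an algebraic
quotient. The eigenspaces of $\varpi_i^\vee$ in $L(\lambda)$ are finite
dimensional $L_i$-modules. We fix a highest weight vector $e_\lambda$ and
a nonzero $e_\lambda^*\in L(\lambda)^*$ of weight $-\lambda$. The line
$\CC e_\lambda^*$ is $B^-$-stable and is killed by $\fn^-$.

If $\gamma\in\fh_\RR^*$ and $\xi\in\fh_\RR$ are dominant, then
\begin{equation}\label{eq:dominant}
\langle\gamma,w\xi\rangle\leq\langle\gamma,\xi\rangle\qquad(w\in W).
\end{equation}
If $w\xi$ is dominant too, then $w$ is a product of simple reflections
fixing $\xi$. Any $\gamma\in\fh_\RR^*$ with $\gamma(c)>0$ is
$W$-conjugate to a dominant weight. For these three facts see
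\cite[Propositions~3.12 and~5.8]{Kac}.

\subsection{Cells}\label{sec:cells}

Let $P$ be $B$ or some $P_i$. The cells $\cX_w=BwP/P$, for $w\in W^P$,
partition $G/P$, and so do the opposite cells $\cX^w=B^-wP/P$. The
subgroup $U_w\subset U$ with Lie algebra $\fn\cap w\fn^-$ is isomorphic
to $\CC^{\ell(w)}$ as a variety and acts simply transitively on $\cX_w$.
The group $U$ acts on the projective variety $X_v=\bigcup_{w\leq v}\cX_w$
through an algebraic quotient.

The locally closed set $\cX^w\cap X_v$ is empty unless $w\leq v$, and is
a point if $w=v$. Its closure lies in $\bigcup_{w'\geq w}\cX^{w'}$. For
$w\leq v$, a one parameter subgroup of $T$ contracts it to $wP/P$, and
the action map
\begin{equation}\label{eq:chart}
U_w\times(\cX^w\cap X_v)\longrightarrow X_v
\end{equation}
is an open immersion \cite[Lemma~7.3.10]{Kumar}. As $\cX_v$ is smooth,
open in $X_v$ and $U_w$-stable, it follows that $\cX^w\cap\cX_v$ is
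smooth of pure codimension $\ell(w)$ in $\cX_v$.

\section{Using polynomial functions on \texorpdfstring{$U$}{U}}

The next lemma is a version of the classical description of tensor
multiplicities in \cite{PRV}. Let $E_0,\dots,E_l$ be the Chevalley
generators of $\fn$.

\begin{lemma}\label{lem:poly}
For $\lambda_1,\lambda_2,\mu\in P_+$, the module $L(\mu)$ occurs in
$L(\lambda_1)\otimes L(\lambda_2)$ if and only if some nonzero
$F\in\CC[U^2]$ has the following properties, for all $h_1,h_2\in U$:
\begin{enumerate}
\item[(a)] $F(bh_1,bh_2)=F(h_1,h_2)$ for $b\in U$;
\item[(b)] $F(th_1t\inv,th_2t\inv)=t^{\lambda_1+\lambda_2-\mu}F(h_1,h_2)$
for $t\in T$;
\item[(c)] for each $k$ and $j=1,2$, the polynomial
$F(h_1e^{z_1E_k},h_2e^{z_2E_k})$ has degree at most
$\langle\lambda_j,\alpha_k^\vee\rangle$ in $z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $a\mapsto ae_\lambda^*$ sends $\cU(\fn)$ onto the graded dual of
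$L(\lambda)$. Its kernel is
$\sum_k\cU(\fn)E_k^{\langle\lambda,\alpha_k^\vee\rangle+1}$, by
\cite[Corollary~10.4]{Kac} and the Chevalley involution. Its transpose
sends $y\in L(\lambda)$ to the function
$h\mapsto\langle he_\lambda^*,y\rangle$. Hence it identifies $L(\lambda)$
with the space of $F\in\CC[U]$ such that
$\deg_zF(he^{zE_k})\leq\langle\lambda,\alpha_k^\vee\rangle$ for all $h$
and $k$. Consequently
\begin{equation}\label{eq:F}
F(h_1,h_2)=\langle h_1e_{\lambda_1}^*\otimes h_2e_{\lambda_2}^*,y\rangle
\end{equation}
is a bijection between the vectors $y\in L(\lambda_1)\otimes L(\lambda_2)$
and the polynomials satisfying (c). Properties (a) and (b) mean that $y$
is fixed by $U$ and has weight $\mu$. The lemma follows, since the tensor
product is completely reducible \cite[\S10.7]{Kac}.
\end{proof}

Taking products and powers of such polynomials, we get:

\begin{coro}\label{cor:convex}
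The set $\Gamma(\fg)$ is a convex cone over $\QQ$.
\end{coro}

\section{Structure constants as numbers of points}

Fix $P=P_i$ and $u_1,u_2,v\in W^P$. For $h=(h_1,h_2)\in U^2$, put
$$
I(h)=h_1\cX^{u_1}\cap h_2\cX^{u_2}\cap\cX_v.
$$

\begin{lemma}\label{lem:count}
There is a nonempty open set $\Omega\subset U^2$ such that, for
$h\in\Omega$:
\begin{enumerate}
\item[(i)] $I(h)$ is empty or has dimension
$\ell(v)-\ell(u_1)-\ell(u_2)$;
\item[(ii)] if $\ell(v)=\ell(u_1)+\ell(u_2)$, then $I(h)$ has
$n_{u_1u_2}^v$ points;
\item[(iii)] if $n_{u_1u_2}^v=1$, then $I(h)=\{\psi(h)\}$ for a regular
map $\psi:\Omega\to\cX_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=\ell(v)$ and $Y=X_v\times X_v$. For $w=(w_1,w_2)\in(W^P)^2$ with
$w_1,w_2\leq v$, put $|w|=\ell(w_1)+\ell(w_2)$ and
$S^w=(\cX^{w_1}\times\cX^{w_2})\cap Y$. The sets
$Y_k=\bigcup_{|w|\leq k}S^w$ are open in $Y$. Let $\Delta:X_v\to Y$ be
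the diagonal, and $Z_h=h\inv\Delta(X_v)$.

Kleiman's theorem \cite{Kleiman} says that, in a homogeneous space of a
connected complex algebraic group, a general translate of a smooth
subvariety is transverse to a given smooth subvariety. Apply it to an
algebraic quotient of $U^2$ acting on $\cX_{v'}\times\cX_{v'}$, for each
$v'\leq v$. For $h$ in a nonempty open set $\Omega$, all the intersections
$h\inv\Delta(\cX_{v'})\cap S^w$ are then transverse in
$\cX_{v'}\times\cX_{v'}$, hence empty or of dimension $\ell(v')-|w|$.
This proves (i). It also shows that $Z_h\subset Y_r$, and that for
$|w|=r$ the intersection $Z_h\cap S^w$ is finite, contained in
$\cX_v\times\cX_v$, and transverse.

We now compute the class of $Z_h$ in singular homology. The set
$Y_k-Y_{k-1}$ is the disjoint union of the $S^w$ with $|w|=k$. Each of
these is closed in $Y_k$, is contractible, and has a neighbourhood
$\CC^k\times S^w$ in $Y$ by \eqref{eq:chart}. Excision gives
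$$
\Ho_*(Y_k,Y_{k-1})\simeq\bigoplus_{|w|=k}\Ho_*(\CC^k,\CC^k-\{0\}),
$$
which is concentrated in degree $2k$. So $\Ho_{2r}(Y_{r-1})=0$, and the map
$$
\Ho_{2r}(Y_r)\longrightarrow\Ho_{2r}(Y_r,Y_{r-1})\simeq\bigoplus_{|w|=r}\ZZ
$$
is injective. The $w$-coordinate of the image of $[Z_h]$ is the sum, over
$Z_h\cap S^w$, of the local degrees of the projection from $Z_h$ to
$\CC^r$. By transversality it equals $\sharp(Z_h\cap S^w)$. In the same
way, $[X_{w_1}\times X_{w_2}]$ is sent to the basis vector indexed by $w$.
Therefore
$$
[Z_h]=\sum_{|w|=r}\sharp(Z_h\cap S^w)\,[X_{w_1}\times X_{w_2}].
$$
Since $h$ acts on $Y$ through a connected group, $[Z_h]=\Delta_*[X_v]$ in
$\Ho_{2r}(Y)$. Evaluating $\epsilon_{u_1}\times\epsilon_{u_2}$ on this
class gives (ii).

If $n_{u_1u_2}^v=1$, the incidence variety $\{(h,p):p\in I(h)\}$, formed
over an algebraic quotient, projects bijectively onto $\Omega$. In
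characteristic zero, this projection becomes an isomorphism after
shrinking $\Omega$, whence (iii).
\end{proof}

Choose such an $\Omega$ for each $(i,u_1,u_2,v)$, and call $h\in U^2$
\emph{generic} if it lies in all of them. Countably many nonzero elements
of $\CC[U^2]$ are simultaneously nonzero at some point: take coordinates
that are algebraically independent over the countable field generated by
the coefficients. So generic points exist, and no nonzero polynomial
vanishes at all of them.

\section{Inequalities and a function on the building}

\subsection{Normalization of the coweights}

Fix a dominant $\nu\in\fh_\RR^*$ whose kernel meets $\fh_\QQ$ only in
$0$; this just means avoiding countably many hyperplanes. Then
$\nu(c)>0$. Define
$$
\xi_i=\frac{\varpi_i^\vee}{a_i}+r_ic,\qquad
\text{with $r_i\in\RR$ such that }\langle\nu,\xi_i\rangle=0.
$$
We have $\langle\delta,\xi_i\rangle=1$. For $i\neq j$, the nonzero vector
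$\xi_i-\xi_j$ is killed by $\nu$, so it is not rational. Hence
\begin{equation}\label{eq:irrational}
r_i-r_j\notin\QQ\qquad(i\neq j).
\end{equation}
The vectors $\xi_0,\dots,\xi_l,c$ form a basis of $\fh_\RR$, whose dual
basis is $a_0\alpha_0,\dots,a_l\alpha_l,\nu/\nu(c)$.

\subsection{The function}

A \emph{vertex of type $i$} is a point of $G/P_i$. Put $o_i=P_i/P_i$. For
$g\in G$ and $i\neq k$, the vertices $go_i$ and $go_k$ are called
\emph{neighbours}.

Let $x=(g_1B^-,g_2B^-,g_3B)$ be an element of the set
$(G/B^-)^2\times G/B$. The \emph{position} of a vertex $p$ of type $i$
relative to $x$ is the unique $(u_1,u_2,v)\in(W^{P_i})^3$ such that
$$
p\in g_1\cX^{u_1}\cap g_2\cX^{u_2}\cap g_3\cX_v.
$$
We identify $h\in U^2$ with $(h_1B^-,h_2B^-,B)$. Then $I(h)$ is the set
of vertices of type $i$ in position $(u_1,u_2,v)$ relative to $h$.

Fix $(\lambda_1,\lambda_2,\mu)\in P_+^3$ and put
$\kappa=\mu(c)-\lambda_1(c)-\lambda_2(c)\in\ZZ$. For $p$ as above, define
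$$
f_x(p)=\langle\mu,v\xi_i\rangle-\langle\lambda_1,u_1\xi_i\rangle
-\langle\lambda_2,u_2\xi_i\rangle.
$$
Clearly $f_{gx}(gp)=f_x(p)$. If $\kappa=0$, then $f_x(p)\leq0$ is
inequality \eqref{eq:ineq}. Let $d>0$ be an integer with
$d\varpi_i^\vee/a_i\in\fh_\ZZ$ for all $i$. Then
\begin{equation}\label{eq:values}
f_x(G/P_i)\subset\tfrac1d\ZZ+\kappa r_i.
\end{equation}

The three vectors $g_1e_{\lambda_1}^*$, $g_2e_{\lambda_2}^*$ and
$g_3e_\mu$ are determined by $x$ up to scalars; we call them the
\emph{vectors of $x$}. Each is a sum of weight components, possibly
infinite for the first two. Let $\Wt(x)$ be the set of sums
$\chi_1+\chi_2+\chi_3$, where $\chi_j$ is the weight of a nonzero
component of the $j$th vector.

\begin{lemma}\label{lem:weights}
The set $\Wt(x)$ has a least element $\chi_x$ for the dominance order,
and $\chi_x(c)=\kappa$. For $g\in G$, $w\in W$ and any $k$,
\begin{align}
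f_x(go_k)&=\langle\chi_{g\inv x},\xi_k\rangle
=\min\,\langle\Wt(g\inv x),\xi_k\rangle,\label{eq:min}\\
f_x(wo_k)&\leq\langle\chi_x,w\xi_k\rangle.\label{eq:concave}
\end{align}
\end{lemma}

\begin{proof}
Take $u_1,u_2,v\in W$ with $g_j\in Bu_j\inv B^-$ for $j=1,2$, and
$g_3\in Bv\inv B$. Applying an element of $U$ to a weight vector only adds
terms of higher weight. So the vectors of $x$ have least weights
$-u_1\inv\lambda_1$, $-u_2\inv\lambda_2$ and $v\inv\mu$, and $\chi_x$ is
their sum. The position of $o_k$ is given by the classes of $u_1,u_2,v$
modulo $W_{P_k}$. This proves \eqref{eq:min} for $g=1$, and hence for all
$g$ by equivariance. As $\Wt(w\inv x)=w\inv\Wt(x)$ contains
$w\inv\chi_x$, we deduce \eqref{eq:concave}.
\end{proof}

\subsection{Necessity of the inequalities}

\begin{prop}[see {\cite[Theorem~1.1]{BrownKumar}}]\label{prop:necessary}
Every point of $\Gamma(\fg)$ satisfies \eqref{eq:level}, and satisfies
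\eqref{eq:ineq} whenever $n_{u_1u_2}^v\neq0$.
\end{prop}

\begin{proof}
After scaling, there is an embedding
$\phi:L(\mu)\to L(\lambda_1)\otimes L(\lambda_2)$ of $\fg$-modules, hence
of $G$-modules. The action of $c$ gives $\kappa=0$. Let $F$ be the
polynomial \eqref{eq:F} attached to $y=\phi(e_\mu)$, and choose a generic
$h$ with $F(h)\neq0$. For every $g\in G$,
$$
\langle g\inv h_1e_{\lambda_1}^*\otimes g\inv h_2e_{\lambda_2}^*,
\phi(g\inv e_\mu)\rangle=F(h)\neq0,
$$
so $0\in\Wt(g\inv h)$. By \eqref{eq:min}, $f_h\leq0$. If
$n_{u_1u_2}^v\neq0$, Lemma~\ref{lem:count} provides a vertex in position
$(u_1,u_2,v)$, and \eqref{eq:ineq} follows.
\end{proof}

\section{Highest weight vectors on the boundary}

We use the Hilbert-Mumford criterion in the following form
\cite[Chapter~2, \S1]{GIT}. Let $y$ be a vector in a finite dimensional
rational module over a connected reductive group. If no one parameter
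subgroup $\zeta$ satisfies $\lim_{t\to0}\zeta(t)y=0$, then some
homogeneous invariant polynomial of positive degree is nonzero at $y$.

\begin{prop}\label{prop:boundary}
Let $(\lambda_1,\lambda_2,\mu)\in P_+^3$ with $\kappa=0$, and let $h^0$ be
generic. Suppose that $f_{h^0}\leq0$, and that $f_{h^0}$ vanishes at a
vertex whose position $(u_1,u_2,v)$ satisfies $n_{u_1u_2}^v=1$. Then
$(\lambda_1,\lambda_2,\mu)\in\Gamma(\fg)$.
\end{prop}

\begin{proof}
Write this vertex as $g_0o_i$, and put $P=P_i$, $L=L_i$. We grade all
modules by the eigenvalues of $\xi_i$. For $j=1,2$, let
$V_j\subset L(\lambda_j)$ be the graded piece containing
$u_j\inv e_{\lambda_j}$. Let $V_3\subset L(\mu)$ be the one containing
$v\inv e_\mu$, and $\pi:L(\mu)\to V_3$ the projection. Then
$V=V_1^*\otimes V_2^*\otimes V_3$ is a finite dimensional $L$-module. For
$h\in U^2$ and $g\in G$ with $go_i\in I(h)$, put
$$
y(g,h)=(g\inv h_1e_{\lambda_1}^*)_{|V_1}\otimes
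(g\inv h_2e_{\lambda_2}^*)_{|V_2}\otimes\pi(g\inv e_\mu)\in V.
$$
Here $g\inv h_j\in Pu_j\inv B^-$ and $g\inv\in Pv\inv B$. The group $L$
preserves degrees and $P^u$ only adds terms of higher degree. Hence the
three factors of $y(g,h)$ are the lowest nonzero graded components of the
vectors of $g\inv h$. In particular, $y(g,h)$ has a nonzero component of
weight $\chi_{g\inv h}$, and
\begin{equation}\label{eq:equivariance}
y(gmb,h)=m\inv y(g,h)\qquad(m\in L,\ b\in P^u).
\end{equation}

\medskip\noindent\emph{An invariant of $L$.}
Put $y_0=y(g_0,h^0)$ and let $m\in L$. The vector $m\inv y_0$ has a
nonzero component of weight $\chi=\chi_{(g_0m)\inv h^0}$. By
\eqref{eq:min} and $\chi(c)=0$,
$$
\chi=\sum_k a_k\,f_{h^0}(g_0mo_k)\,\alpha_k.
$$
The coefficients are nonpositive, and that of $\alpha_i$ is zero. So
$\langle\chi,\zeta\rangle\leq0$ for every one parameter subgroup $\zeta$
of $T$ that is dominant for $L$, and $\zeta(t)m\inv y_0$ does not tend to
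$0$ with $t$. Every one parameter subgroup of $L$ has the form
$m\zeta m\inv$. Hence there is a homogeneous $\sigma\in\CC[V]^L$ of
degree $N>0$ with $\sigma(y_0)\neq0$.

\medskip\noindent\emph{A rational function on $U^2$.}
With $\Omega$ and $\psi$ as in Lemma~\ref{lem:count}, define
$$
F(h)=\sigma(y(g,h)),\qquad\text{where }h\in\Omega\text{ and }go_i=\psi(h).
$$
By \eqref{eq:equivariance}, the choice of $g$ is immaterial. Choosing
$g\in U_vv$ shows that $F$ is regular on $\Omega$. Moreover
$F(h^0)\neq0$. For $b\in U$ and $t\in T$, we have $I(bh)=bI(h)$ and
$I(tht\inv)=tI(h)$, as well as
$$
y(bg,bh)=y(g,h),\qquad
y(tg,tht\inv)=t^{\lambda_1+\lambda_2-\mu}\,y(g,h).
$$
So, as a rational function, $F$ has properties (a) and (b) of
Lemma~\ref{lem:poly} for $(N\lambda_1,N\lambda_2,N\mu)$.

\medskip\noindent\emph{The estimate.}
We now choose $g$ in a compact set. Let $K_k\subset G$ be the image of
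$\mathrm{SU}(2)$ under the homomorphism $\mathrm{SL}_2(\CC)\to G$ attached
to $\alpha_k$. It acts transitively on the projective line
$(B\cup Bs_kB)/B$, so $Bs_kB\subset K_kB$. Take a reduced expression
$v=s_{k_1}\cdots s_{k_r}$ and put $K=K_{k_1}\cdots K_{k_r}$. Then
$BvB\subset KB$, so we may always take $g\in K$.

Each $K_k$ is compact and acts locally finitely on the modules
$L(\lambda)$. Hence the vectors $\pi(g\inv e_\mu)$, $g\in K$, are bounded.
For the same reason, the elements of $K$ map $V_j$ into one finite
dimensional subspace $M_j\subset L(\lambda_j)$, with bounded operator
norms. Fixing norms on the $M_j^*$, we obtain a constant $C$ such that
\begin{equation}\label{eq:estimate}
|F(h)|\leq C\,\big\|(h_1e_{\lambda_1}^*)_{|M_1}\big\|^N\,
\big\|(h_2e_{\lambda_2}^*)_{|M_2}\big\|^N\qquad(h\in\Omega).
\end{equation}
Both sides come from an algebraic quotient of $U^2$, which is an affine
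space, and the right side is continuous on the whole of it. A locally
bounded rational function on an affine space is a polynomial. So
$F\in\CC[U^2]$, and \eqref{eq:estimate} holds for all $h$ by continuity.

Finally, $e^{zE_k}e_{\lambda_j}^*$ is a polynomial in $z$ of degree
$\langle\lambda_j,\alpha_k^\vee\rangle$. Thus \eqref{eq:estimate} gives
property (c) for $N\lambda_1$ and $N\lambda_2$. By Lemma~\ref{lem:poly},
$L(N\mu)\subset L(N\lambda_1)\otimes L(N\lambda_2)$.
\end{proof}

\section{The maximum and the deformed product}

\subsection{A maximum principle}

\begin{lemma}\label{lem:principle}
Suppose that $\kappa\geq0$, and let $x\in(G/B^-)^2\times G/B$ be
arbitrary. If $f_x(q)<f_x(p)$ for every neighbour $q$ of a vertex $p$,
then $f_x(q)<f_x(p)$ for every vertex $q\neq p$.
\end{lemma}

\begin{proof}
Translate $x$, $p$ and $q$ by an element of $G$. By the Bruhat
decomposition, we may assume that $p=o_i$ and $q=wo_j$, with $w$ the
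shortest element of $W_{P_i}w$. Write
$$
w\xi_j=\sum_kt_k\xi_k+sc.
$$
Applying $\delta$ gives $\sum t_k=1$. For $k\neq i$, the root
$w\inv\alpha_k$ is positive, so $t_k\geq0$. Applying $\nu$ and using
\eqref{eq:dominant} gives $s\leq0$. By Lemma~\ref{lem:weights},
$$
f_x(q)\leq\langle\chi_x,w\xi_j\rangle
=f_x(p)+\sum_{k\neq i}t_k\big(f_x(o_k)-f_x(p)\big)+s\kappa.
$$
This is less than $f_x(p)$ unless $t_k=0$ for all $k\neq i$. In that case
$w\xi_j$ is dominant, so $w\in W_{P_j}$ and $w\xi_j=\xi_j$. Then $j=i$
and $q=p$.
\end{proof}

\subsection{Position of the maximizing vertex}

\begin{prop}\label{prop:max}
Let $(\lambda_1,\lambda_2,\mu)\in P_+^3$ with $\kappa>0$, and let $h$ be
generic. Then $f_h$ attains its maximum, at a unique vertex $p$. If $p$
has position $(u_1,u_2,v)$, then the coefficient of $\epsilon_v$ in
$\epsilon_{u_1}\odot_0\epsilon_{u_2}$ is $1$.
\end{prop}

\begin{proof}
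Every vertex has the form $bwo_k$ with $b\in U$ and $w\in W$. Since
$b\inv h\in U^2$, we have $\chi_{b\inv h}=\mu-\lambda_1-\lambda_2$. As
$\kappa>0$, this weight is conjugate to a dominant weight $\gamma$. By
\eqref{eq:concave} and \eqref{eq:dominant},
$$
f_h(bwo_k)\leq\langle\mu-\lambda_1-\lambda_2,w\xi_k\rangle
\leq\langle\gamma,\xi_k\rangle.
$$
So $f_h$ is bounded above, and by \eqref{eq:values} it attains its maximum
at some vertex $p=go_i$. By \eqref{eq:irrational} and \eqref{eq:values},
vertices of different types have different values. Hence $f_h$ is strictly
smaller at the neighbours of $p$ and, by Lemma~\ref{lem:principle}, at all
other vertices. In particular, no other vertex of type $i$ has the same
position, that is, $I(h)=\{p\}$. Lemma~\ref{lem:count} gives
$$
\ell(v)=\ell(u_1)+\ell(u_2)\qquad\text{and}\qquad n_{u_1u_2}^v=1.
$$

We turn to \eqref{eq:deformed}. There are $b_j\in P_i^u$ and $m_j\in L_i$
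such that
$$
g\inv h=(b_1m_1u_1\inv B^-,\ b_2m_2u_2\inv B^-,\ b_3m_3v\inv B).
$$
Let $x$ be the triple obtained by deleting $b_1,b_2,b_3$. The group
$P_i^u$ is normal in $P_i$ and contained in $B$, so it fixes $o_i$ and all
its neighbours. These vertices therefore have the same positions relative
to $x$ as relative to $g\inv h$. By Lemma~\ref{lem:principle} again,
\begin{equation}\label{eq:unique}
f_x(q)<f_x(o_i)\qquad\text{for every vertex }q\neq o_i.
\end{equation}

Let $\fu^-$ be the sum of the negative eigenspaces of $\varpi_i^\vee$ in
$\fg$. For $w\in W^{P_i}$,
$$
\fu^-=(\fu^-\cap w\inv\fn)\oplus(\fu^-\cap w\inv\fn^-).
$$
The first summand equals $\fn^-\cap w\inv\fn$, the Lie algebra of
$w\inv U_ww$. It has dimension $\ell(w)$, and its weights add up to
$w\inv\rho-\rho$ \cite[1.3.22]{Kumar}. Consider the following subspaces of
$\fu^-$:
$$
\fa_j=m_j(\fu^-\cap u_j\inv\fn^-)\quad(j=1,2),\qquad
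\fa_3=m_3(\fu^-\cap v\inv\fn).
$$
Let $Z\in\fa_1\cap\fa_2\cap\fa_3$. Its exponential is defined in the
unipotent group $m_3v\inv U_vvm_3\inv$, in which $o_i$ has trivial
stabilizer. Now $Z$ kills the three vectors of $x$, so $e^Z$ fixes them,
and \eqref{eq:min} gives $f_x(e^Zo_i)=f_x(o_i)$. By \eqref{eq:unique},
$e^Zo_i=o_i$, whence $Z=0$.

The natural map
$$
\fa_3\longrightarrow\fu^-/\fa_1\oplus\fu^-/\fa_2
$$
is thus injective. It is bijective because $\ell(v)=\ell(u_1)+\ell(u_2)$.
It commutes with $\varpi_i^\vee$, which is centralized by the $m_j$. The
equality of the traces of $\varpi_i^\vee$ on its source and target is
precisely \eqref{eq:deformed}.
\end{proof}

\section{The untwisted case}\label{sec:end}

From now on, $\fg$ is the untwisted affine algebra of a simple Lie algebra
$\dot\fg$ with dual Coxeter number $\mathsf h^\vee$.

\subsection{Translation by \texorpdfstring{$-\delta$}{-delta}}

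The next lemma is well known; sharper forms are in \cite{KW} and
\cite[\S4]{BrownKumar}.

\begin{lemma}\label{lem:virasoro}
If $(\lambda_1,\lambda_2,\mu)\in\Gamma(\fg)$ with $\lambda_1(c)>0$ and
$\lambda_2(c)>0$, then $(\lambda_1,\lambda_2,\mu-\eta\delta)\in\Gamma(\fg)$
for all $\eta\in\QQ_{\geq0}$.
\end{lemma}

\begin{proof}
After scaling, $L(\mu)\subset L(\lambda_1)\otimes L(\lambda_2)$. Put
$k_j=\lambda_j(c)$. The coset construction (\cite{GKO}; see
\cite[Lecture~10]{KacRaina}) provides operators $D_n$, $n\in\ZZ$, on the
tensor product. The operator $D_n$ commutes with $[\fg,\fg]$ and shifts
weights by $n\delta$, and
$$
[D_n,D_{-n}]=2nD_0+\frac{n^3-n}{12}\,z,
$$
where
$$
z=\dim\dot\fg\,\Big(\frac{k_1}{k_1+\mathsf h^\vee}
+\frac{k_2}{k_2+\mathsf h^\vee}
-\frac{k_1+k_2}{k_1+k_2+\mathsf h^\vee}\Big)>0.
$$
These operators preserve the span $M\neq0$ of the highest weight vectors
with weights in $\mu+\ZZ\delta$. If $M$ had finite dimension, taking
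traces for $n=1$ and $n=2$ would give $z\dim M=0$. So $M$ has infinite
dimension. The weight spaces of the tensor product have finite dimension,
and $\mu+n\delta$ is not a weight for large $n$. Hence $L(\mu-n\delta)$
occurs for arbitrarily large $n$, and Corollary~\ref{cor:convex} finishes
the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Necessity is Proposition~\ref{prop:necessary}. Conversely, assume
\eqref{eq:level} and the inequalities \eqref{eq:ineq} of the theorem.
After scaling, the three weights are integral.

Fix a generic $h$. Let $f$ and $f'$ be the functions $f_h$ attached to
$(\lambda_1,\lambda_2,\mu)$ and to $(0,0,\rho)$. For an integer $N\geq0$,
the triple $(N\lambda_1,N\lambda_2,N\mu+\rho)$ has $\kappa=\rho(c)>0$, and
its function is $Nf+f'$. Let $p_N$ be the maximizing vertex given by
Proposition~\ref{prop:max}. Its position is among those listed in the
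theorem, so our assumption gives $f(p_N)\leq0$.

By \eqref{eq:values}, the numbers $f(p_N)$ lie in $\frac1d\ZZ_{\leq0}$.
Let $-\eta=f(p_{N_0})$ be the largest of them. For any vertex $q$ and any
$N\geq1$,
$$
f(q)\leq f(p_N)+\frac{f'(p_N)-f'(q)}N\leq-\eta+\frac{f'(p_0)-f'(q)}N.
$$
Letting $N\to\infty$, we get $f(q)\leq-\eta$.

Since $\langle\delta,w\xi_i\rangle=1$ for all $w$ and $i$, the function
attached to $(d\lambda_1,d\lambda_2,d\mu+d\eta\delta)\in P_+^3$ is
$d(f+\eta)$. It is nonpositive and vanishes at $p_{N_0}$, whose position
has structure constant one. Proposition~\ref{prop:boundary} shows that
$(\lambda_1,\lambda_2,\mu+\eta\delta)\in\Gamma(\fg)$. As $\eta\geq0$,
Lemma~\ref{lem:virasoro} gives $(\lambda_1,\lambda_2,\mu)\in\Gamma(\fg)$.
\qed

\end{document}
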